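\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\proof}{\noindent\textbf{Proof.\ }}
\newcommand{\qed}{\hspace*{\fill}$\Box$\par\medskip}
\newcommand{\w}{\omega_\Lambda}
\newcommand{\s}{\sigma_\Lambda}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}
\begin{center}
{\LARGE A Short Proof of Non-extensive\\[7pt] Bose-Einstein Condensation}\\[20pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
The imperfect Bose gas with an added repulsion between particles in the same
mode is known to condense although none of its levels is macroscopically
occupied. We derive this, together with the pressure and the exact condensate
density, from Jensen's inequality, by comparing the model with a free gas whose
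lowest levels have been merged.
\end{abstract}

\section{Introduction}
For few interacting Bose gases can one prove condensation and also say how the
condensate is distributed over the one-particle levels. The diagonal models
\cite{DLP}, whose Hamiltonians depend only on the occupation numbers, provide
such examples. Take a cubic box $\Lambda\subset\R^d$, $d\geq3$, of volume
$V=L^d$, with periodic boundary conditions, and put
\[
\Lambda^*=\frac{2\pi}{L}\Z^d,\qquad \epsilon_k=\frac{|k|^2}{2m},\qquad
N_k=a_k^*a_k,\qquad N=\sum_{k\in\Lambda^*}N_k .
\]
The basic diagonal model is the imperfect, or mean field, Bose gas
\[
H^{MF}_\Lambda=\sum_{k\in\Lambda^*}\epsilon_kN_k+\frac{\lambda}{V}N^2,
\qquad\lambda>0,
\]
which condenses into the level $k=0$ \cite{FV,BLS}.

Starting from a model of Schr\"oder \cite{S}, Michoel and Verbeure \cite{MV}
added a repulsion within each mode. They showed that the pressure does not
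change, but that the condensation becomes non-extensive: it persists in the
generalized sense of \cite{G,BLP}, while no level is macroscopically occupied.
Their proof has two stages. In the first, the pressure is computed from the mean
field pressure \cite{BLS}, trial states in the manner of \cite{PZ}, and an
approximation theorem from \cite{BDLP}; this excludes macroscopic occupation. In
the second, condensation is obtained from energy-entropy correlation
inequalities, through three lemmas on the occupation numbers and their
correlations. Bru and Zagrebnov \cite{BZ1,BZ2} studied related models with a
second condensate. In the account of that work in \cite{Z}, the pressure is
reached through the canonical free energy, a Legendre transform and a minimax
argument.

Here both stages are replaced by one comparison with a free gas. The ordinary
free gas is unsuitable, since it puts its condensate in one level, where the
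repulsion costs an energy of order $V$. We therefore move the $M$ lowest levels
down to zero energy, with $1\ll M\ll V$. By symmetry, no level then holds on
average more than a fraction $1/M$ of the particles, so the repulsion and the
change in kinetic energy are both $o(V)$. Section \ref{SM} turns this into an
inequality, and obtains the pressure and the absence of macroscopic occupation.
Section \ref{BEC} reads off the condensate density from the same inequality.
Theorems \ref{pres}--\ref{cond} contain the theorems with the same numbers in
\cite{MV}. The proofs use only Jensen's inequality and Riemann sums, and no
result from the papers above is assumed.

The tools are familiar. Lemma \ref{comp} combines Bogoliubov's convexity
inequality with the usual entropy inequality, and the last step of Section
\ref{BEC} is Griffiths' argument \cite{Gr}. Trial gases modified near $k=0$
appear in \cite{MV}, as does the idea of bounding the occupation numbers by the
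mean repulsion energy. Closest in method is S\"ut\H{o} \cite[Lemma 2.1]{Su}, who
proves generalized condensation in traps from Bogoliubov's inequality by raising
the low-lying levels; see also \cite{LVZ}. What we add is the choice of
comparison gas: it has a highly degenerate ground level and, in each finite
volume, exactly the density of the interacting gas.

\section{The model}\label{SM}
The Hamiltonian of \cite{MV} is
\[
H_\Lambda=H^{MF}_\Lambda+W,\qquad
W=\frac{\lambda}{2V}\sum_{k\in\Lambda^*}N_k^2 .
\]
Fix $\beta>0$. For $\mu\in\R$ let $\w$ be the Gibbs state of $H_\Lambda-\mu N$,
and let
\[
Z_\Lambda=\tr e^{-\beta(H_\Lambda-\mu N)},\qquad
\tilde p_\Lambda(\mu)=\frac{1}{\beta V}\ln Z_\Lambda .
\]
Define $p^{MF}_\Lambda(\mu)$ in the same way from $H_\Lambda^{MF}$. All operators
below are functions of the $N_k$, so the states are simply probability measures
on sequences of occupation numbers. We take $V\geq1$ throughout.

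We need some notation for the free gas. For $\delta\geq0$ and $a<\delta^2/2m$ put
\begin{align*}
p_{\delta,\Lambda}(a)&=-\frac{1}{\beta V}\sum_{k\in\Lambda^*,\,|k|\geq\delta}
\ln\left(1-e^{-\beta(\epsilon_k-a)}\right),\\
p_\delta(a)&=-\frac1\beta\int_{|k|\geq\delta}\frac{dk}{(2\pi)^d}
\ln\left(1-e^{-\beta(\epsilon_k-a)}\right).
\end{align*}
The integrand and its $a$-derivative are continuous on $|k|\geq\delta$ and have
Gaussian decay. Hence $p_{\delta,\Lambda}\to p_\delta$ and
$p'_{\delta,\Lambda}\to p'_\delta$ as $V\to\infty$, locally uniformly in $a$.
Since $d\geq3$, the free pressure $p=p_0$ and its derivative extend continuously
to $a=0$, and $p'$ increases strictly from $0$ to the critical density
\[
\rho_c=p'(0)=\int_{\R^d}\frac{dk}{(2\pi)^d}\frac{1}{e^{\beta\epsilon_k}-1}.
\]
For $\rho>0$ define $\alpha(\rho)\leq0$ by $p'(\alpha(\rho))=\min(\rho,\rho_c)$.
This function is continuous, and tends to $-\infty$ as $\rho\to0$.

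For every $a<0$,
\begin{equation}\label{upper}
0\leq\tilde p_\Lambda(\mu)\leq p^{MF}_\Lambda(\mu)\leq
p_{0,\Lambda}(a)+\frac{(\mu-a)^2}{4\lambda}.
\end{equation}
These bounds come, in order, from the vacuum term of $Z_\Lambda$, from $W\geq0$,
and from $\lambda N^2/V-(\mu-a)N\geq-V(\mu-a)^2/4\lambda$. In particular
$Z_\Lambda$ is finite for all $\mu$, and $N$ has finite moments in $\w$. The
density $\w(N)/V=\tilde p'_\Lambda(\mu)$ increases strictly from $0$ to $\infty$
with $\mu$. By \emph{fixed density} $\rho$ we mean that $\mu=\mu_\Lambda$ is
chosen so that $\w(N)=\rho V$.

We now introduce the comparison gas. Let
\[
\eta=V^{-2/(d+2)},\qquad B=\{k\in\Lambda^*:\epsilon_k\leq\eta\},\qquad
\tilde\epsilon_k=\begin{cases}0,&k\in B,\\ \epsilon_k,&k\notin B.\end{cases}
\]
The free gas with levels $\tilde\epsilon_k$ and chemical potential $a<0$ has
density
\[
R_\Lambda(a)=\frac1V\sum_{k\in\Lambda^*}\frac{1}{e^{\beta(\tilde\epsilon_k-a)}-1},
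\]
which increases strictly and continuously from $0$ to $\infty$. Given $\rho>0$,
define $\alpha_\Lambda<0$ by $R_\Lambda(\alpha_\Lambda)=\rho$. Let $\s$ be the
Gibbs state, and $Z^0_\Lambda$ the partition function, of
\[
K_\Lambda=\sum_{k\in\Lambda^*}(\tilde\epsilon_k-\alpha_\Lambda)N_k .
\]
Completing the square, we write the difference of the two Hamiltonians as
\begin{equation}\label{U}
U:=H_\Lambda-\mu N-K_\Lambda
=A+(\alpha_\Lambda+2\lambda\rho-\mu)N-\lambda\rho^2V,
\end{equation}
where
\[
A=\sum_{k\in B}\epsilon_kN_k+\frac\lambda V(N-\rho V)^2+W\ \geq\ W .
\]

\begin{lemma}\label{free}
For every $\rho>0$:
\begin{enumerate}
\item $\s(A)\leq C\rho(1+\rho)\,\eta V$, where $C$ depends only on $d$, $m$ and
$\lambda$;
\item $\alpha_\Lambda\to\alpha(\rho)$ as $V\to\infty$.
\end{enumerate}
\end{lemma}
\proof (i) In the state $\s$ the $N_k$ are independent geometric variables. Their
means $q_k$ add up to $\rho V$, and their variances are $q_k(q_k+1)$. The largest
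$q_k$ is shared by all $k\in B$, so
\[
q_k\leq\frac{\rho V}{|B|}\qquad\text{for all }k\in\Lambda^* .
\]
As $\s(N_k^2)=q_k(2q_k+1)$, it follows that
\[
\s(A)\leq\eta\rho V+\frac{2\lambda}{V}\sum_{k\in\Lambda^*}q_k(q_k+1)
\leq\eta\rho V+2\lambda\rho\left(\frac{\rho V}{|B|}+1\right).
\]
Counting the lattice points in the cube inscribed in the ball
$\epsilon_k\leq\eta$ gives $|B|\geq cV\eta^{d/2}=c/\eta$, with
$c=(m/2\pi^2d)^{d/2}$. Since also $1\leq\eta V$, (i) follows.

(ii) Fix $a<0$. From $\epsilon_k-\eta\leq\tilde\epsilon_k\leq\epsilon_k$ we have
$p'_{0,\Lambda}(a)\leq R_\Lambda(a)\leq p'_{0,\Lambda}(a+\eta)$ for large $V$, so
$R_\Lambda(a)\to p'(a)$. If $a<\alpha(\rho)$, then $p'(a)<\rho$, and eventually
$\alpha_\Lambda>a$. If $\alpha(\rho)<a<0$, then $p'(a)>\rho$, and eventually
$\alpha_\Lambda<a$. Together with $\alpha_\Lambda<0$ this proves (ii).
\qed

\begin{lemma}\label{comp}
For all $\mu\in\R$ and $\rho>0$,
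\begin{equation}\label{bog}
Z_\Lambda\geq Z^0_\Lambda\,e^{-\beta\s(U)} .
\end{equation}
If moreover $\w(N)=\rho V$, then for every $Y=\sum_ky_kN_k$ with bounded real
coefficients,
\begin{equation}\label{main}
\w(W)+\w(Y)\leq\frac1\beta\ln\s\left(e^{\beta Y}\right)+C\rho(1+\rho)\,\eta V .
\end{equation}
\end{lemma}
\proof In a given volume $U$ and $Y$ are bounded by a multiple of $1+N^2$, so they
are integrable in both states. Since $Z_\Lambda/Z^0_\Lambda=\s(e^{-\beta U})$,
Jensen's inequality gives (\ref{bog}). By Jensen's inequality again, and then
(\ref{bog}),
\[
e^{\beta\w(U+Y)}\leq\w\left(e^{\beta(U+Y)}\right)
=\frac{Z^0_\Lambda}{Z_\Lambda}\,\s\left(e^{\beta Y}\right)
\leq e^{\beta\s(U)}\,\s\left(e^{\beta Y}\right).
\]
The two states have the same density, so (\ref{U}) gives
\[
\w(U)-\s(U)=\w(A)-\s(A)\geq\w(W)-\s(A).
\]
Take logarithms and apply Lemma \ref{free}(i).
\qed

The pressure follows from (\ref{upper}) and (\ref{bog}), in the same way above
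and below the transition.

\begin{theorem}\label{pres}
For every $\mu\in\R$,
\[
\lim_{V\to\infty}\tilde p_\Lambda(\mu)=\lim_{V\to\infty}p^{MF}_\Lambda(\mu)
=\inf_{a\leq0}\left(p(a)+\frac{(\mu-a)^2}{4\lambda}\right).
\]
\end{theorem}
\proof By (\ref{upper}) and the continuity of $p$ at $0$, it is enough to bound
$\liminf\tilde p_\Lambda(\mu)$ from below by the infimum. The continuous function
$\alpha(\rho)+2\lambda\rho$ takes every real value. Choose $\rho>0$ at which it
equals $\mu$, and write $\alpha=\alpha(\rho)$. Then (\ref{U}) and Lemma
\ref{free} give $\s(U)/V\to-\lambda\rho^2$. For $a<\alpha$ and large $V$ we have
$\alpha_\Lambda>a$; as $\tilde\epsilon_k\leq\epsilon_k$, this implies
$\ln Z_\Lambda^0\geq\beta Vp_{0,\Lambda}(a)$. Inserting both facts in (\ref{bog}),
and letting $V\to\infty$ and then $a\uparrow\alpha$, we obtain
\[
\liminf_{V\to\infty}\tilde p_\Lambda(\mu)\geq p(\alpha)+\lambda\rho^2
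=p(\alpha)+\frac{(\mu-\alpha)^2}{4\lambda},
\]
which is at least the infimum.
\qed

The case $Y=0$ of (\ref{main}) rules out macroscopic occupation.

\begin{theorem}\label{nomac}
Let $V\to\infty$, either at fixed density or at fixed chemical potential. Then
\[
\sup_{k\in\Lambda^*}\frac1V\,\w(N_k)=O\left(V^{-1/(d+2)}\right).
\]
\end{theorem}
\proof Apply (\ref{main}) with $Y=0$ and $\rho=\w(N)/V$. For every $k$,
\[
\left(\frac{\w(N_k)}{V}\right)^2\leq\frac{\w(N_k^2)}{V^2}
\leq\frac{2\,\w(W)}{\lambda V}\leq\frac{2C}{\lambda}\,\rho(1+\rho)\,\eta .
\]
This settles the case of fixed density. At fixed $\mu$, convexity gives
$\rho=\tilde p'_\Lambda(\mu)\leq\tilde p_\Lambda(\mu+1)-\tilde p_\Lambda(\mu)$,
which stays bounded by (\ref{upper}).
\qed

\section{Bose-Einstein condensation}\label{BEC}
We now work at fixed density $\rho>0$. In the terminology of \cite{BLP,MV}, there
is \emph{generalized condensation} if
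\[
\rho_0=\lim_{\delta\to0}\lim_{V\to\infty}\frac1V
\sum_{k\in\Lambda^*,\,|k|<\delta}\w(N_k)
\]
exists and is positive. It is called \emph{non-extensive} if in addition
$\w(N_0)/V\to0$. Theorem \ref{nomac} gives the second condition, so it remains to
compute $\rho_0$. For this we take $Y$ in (\ref{main}) to be a small multiple of
the number of particles with $|k|\geq\delta$.

\begin{theorem}\label{cond}
Let $\rho>0$ and $\alpha=\alpha(\rho)$.
\begin{enumerate}
\item For every $\delta>0$,
\[
\lim_{V\to\infty}\frac1V\sum_{k\in\Lambda^*,\,|k|<\delta}\w(N_k)
=\rho-\int_{|k|\geq\delta}\frac{dk}{(2\pi)^d}
\frac{1}{e^{\beta(\epsilon_k-\alpha)}-1}.
\]
Consequently $\rho_0$ exists and equals $\max(\rho-\rho_c,0)$.
\item There is a $\beta_c>0$, depending on $\rho$, such that for all
$\beta>\beta_c$
\[
\rho_0=\rho\left(1-(\beta_c/\beta)^{d/2}\right).
\]
In particular $0<\rho_0<\rho$, and the condensation is non-extensive.
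\end{enumerate}
\end{theorem}
\proof Let $X=\sum_{|k|\geq\delta}N_k$ and $|t|<\delta^2/2m$. For large $V$ no
$k\in B$ has $|k|\geq\delta$, and summing geometric series gives
\[
\frac{1}{\beta V}\ln\s\left(e^{\beta tX}\right)
=p_{\delta,\Lambda}(\alpha_\Lambda+t)-p_{\delta,\Lambda}(\alpha_\Lambda).
\]
Apply (\ref{main}) with $Y=tX$ and drop $\w(W)\geq0$. Since $\eta\to0$ and
$\alpha_\Lambda\to\alpha\leq0$, we find
\[
\limsup_{V\to\infty}\ t\,\frac{\w(X)}{V}\leq p_\delta(\alpha+t)-p_\delta(\alpha).
\]
Dividing by $t$ and letting $t\downarrow0$ gives
$\limsup\w(X)/V\leq p'_\delta(\alpha)$. Dividing by $t$ and letting $t\uparrow0$
gives $\liminf\w(X)/V\geq p'_\delta(\alpha)$. Since $\w(N)=\rho V$, this is the
formula in (i). As $\delta\to0$, monotone convergence gives
$p_\delta'(\alpha)\to p'(\alpha)=\min(\rho,\rho_c)$, which completes (i).

By scaling, $\rho_c$ is a positive constant times $\beta^{-d/2}$. Let $\beta_c$ be
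the value of $\beta$ at which it equals $\rho$. Then (ii) follows from (i) and
Theorem \ref{nomac}.
\qed

Part (i) contains the bound $\rho_0\geq\rho-\rho_c$ of \cite{MV}, and the equality
agrees with the value stated in \cite{Z}. Neither Theorem \ref{nomac} nor Theorem
\ref{cond} uses the limiting pressure. The chemical potential $\mu_\Lambda$ never
has to be estimated, because it cancels between two states of equal density.

The proof also shows how little repulsion is needed. Replace $W$ by
$(\gamma_V/V)\sum_kN_k^2$, with $\gamma_V>0$ bounded. Only the constant $C$ in
Lemmas \ref{free} and \ref{comp} changes, so Theorem \ref{pres} and the value of
$\rho_0$ are unaffected. The estimate in Theorem \ref{nomac} becomes
$(\w(N_k)/V)^2=O(\eta/\gamma_V)$. The condensation is therefore non-extensive for
every fixed positive coupling, as noted in \cite{MV}, and even for a vanishing
one, provided that $\gamma_VV^{2/(d+2)}\to\infty$.

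\end{document}
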